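\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\defn}{\textbf}
\newcommand{\V}{\ensuremath{\mathcal{V}}}
\newcommand{\Op}{\ensuremath{\mathcal{O}}}
\newcommand{\K}{\ensuremath{\mathbb{K}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\PBW}{{\rm (PBW)}}
\newcommand{\FD}{{\rm (FD)}}
\newcommand{\MM}{{\rm (M2)}}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Algebras with the amalgamation property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
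Two Lie algebras with a common subalgebra always embed together in a third one, while two associative algebras may fail to do so. We determine which varieties of non-associative algebras over a field of characteristic zero have this amalgamation property. It turns out that abelian actions detect every obstruction: a variety has the amalgamation property if and only if each representation of a subalgebra embeds in a representation of the whole algebra, and in that case amalgamation is strong. We translate this into a necessary and sufficient condition on the identities of the variety, which may be stated either as a differential equation for a generating series or in terms of the leading monomials of a Gr\"obner basis. Pre-Lie algebras and Lie-admissible algebras satisfy the condition. So does a certain variety, defined by one identity of degree six, whose free algebras have non-free subalgebras. This example answers a question of Dotsenko and Garc\'ia-Mart\'inez in the negative.
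\end{abstract}

\maketitle

\section*{Introduction}

Two groups with a common subgroup can be placed together inside a third group, and the same is true of two Lie algebras with a common subalgebra. These are classical theorems of Schreier~\cite{Schreier} and Shirshov~\cite{Shirshov}. Associative algebras behave differently: a common element may be invertible in one algebra and a zero divisor in the other. In this article we ask which varieties of non-associative algebras have the \emph{amalgamation property}, and we answer the question over fields of characteristic zero.

Deciding which varieties have this property is a long-standing problem in universal algebra and logic; see the surveys~\cite{KMPT,Metcalfe}. For linear algebras it has been treated one variety at a time. Dididze~\cite{Dididze} proved amalgamation for the variety of all non-associative algebras, Shirshov dealt with Lie algebras, and Cohn~\cite{Cohn} related the embeddability of an amalgam of associative rings to flatness. A recent descendant of Shirshov's construction appears in~\cite{dEMRS}. We know of no earlier criterion for a general variety. For the neighbouring \emph{Nielsen--Schreier property}, which says that subalgebras of free algebras are free, more is available: a criterion of Umirbaev~\cite{Umirbaev} in terms of enveloping algebras, and a sufficient condition of Dotsenko and Umirbaev~\cite{DU} in terms of Gr\"obner bases.

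Our approach comes from the work of Garc\'ia-Mart\'inez, Tsishyn, Van der Linden and Vienne~\cite{GTVV} on action representability, a condition which is itself related to a restricted form of amalgamation~\cite{BJK}. They found that actions on \emph{abelian} algebras, that is, representations, suffice to detect it. Moreover, generic representations, spanned by words in the multiplication operators, turn the categorical condition into constraints on the identities of the variety. We show that both steps can be carried out for the full amalgamation property. Where they glue two representations on one vector space, we extend a representation from a subalgebra to an algebra containing it.

We prove that a variety has the amalgamation property precisely when such extensions always exist, and that it then has the strong amalgamation property. Testing on two families of generic representations yields two freeness conditions, and these turn out to be sufficient as well. In terms of identities, they amount to the following: for a suitable ordering, in every leading monomial of the reduced Gr\"obner basis, each operation involves both of the first two variables. This is condition \MM\ of~\cite{DU}, where it is one of two hypotheses that together imply the Nielsen--Schreier property. Taken alone, it is thus equivalent to amalgamation. The complete statement is Theorem~\ref{Main}.

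The criterion also settles a question of Dotsenko and Garc\'ia-Mart\'inez~\cite[Section~1]{DGM}. Write $B\flat X$ for the kernel of the projection $B+X\to B$ from a coproduct. Surjectivity of the comparison maps $B\flat X+B\flat Y\to B\flat(X+Y)$ is algebraic coherence, and they ask whether their injectivity, for free $B$, $X$ and $Y$, is equivalent to the Nielsen--Schreier property. We show that it is not.

\subsection*{Overview of the text}
Section~\ref{Preliminaries} fixes notation for varieties, representations and enveloping algebras. In Section~\ref{Generic} we use generic representations to deduce the two freeness conditions from the amalgamation property. Section~\ref{Amalgams} proves the converse, and describes amalgamated coproducts along the way. In Section~\ref{Identities} we rewrite the conditions in terms of identities and apply them to familiar varieties. Section~\ref{Schreier} contains the example that separates amalgamation from the Nielsen--Schreier property. In Section~\ref{Conclusion} we collect everything in the main theorem and list some questions.

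\section{Preliminaries}\label{Preliminaries}

\subsection{Varieties of algebras}
Throughout, $\K$ is a field of characteristic zero. An \defn{algebra} is a $\K$-vector space with a fixed family of multilinear operations, each of arity at least two, and finitely many of each arity. The main case is that of a single bilinear multiplication. We fix a variety $\V$ that contains a non-zero algebra. It is defined by multilinear identities of degree at least two, so every vector space with zero operations belongs to $\V$. Such an algebra is called \defn{abelian}. For an algebra $B$, we write $\bar B$ for the abelian algebra on the same vector space.

Coproducts in $\V$ are denoted by $+$, and $F(Z)$ is the free algebra on a vector space~$Z$. For a finite set $P$ of variables, $\Op(P)$ is the space of elements of the free algebra that are multilinear in $P$. We put $\Op(n)=\Op(\{x_1,\dots,x_n\})$, so that $F(Z)=\bigoplus_n\Op(n)\otimes_{\Sigma_n}Z^{\otimes n}$.

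A functor of this shape, with arbitrary $\Sigma_n$-modules as coefficients and in one or several vector space arguments, is called \defn{analytic}. Kernels and cokernels of natural maps between analytic functors are analytic. An analytic functor vanishes in degree $n$ as soon as its multilinear parts of degree $n$ vanish~\cite[Chapter~I, Appendix~A]{Macdonald}. We refer to this as \emph{polarisation}.

We also use a standard fact about a connected graded associative algebra $R=\K\oplus R^+$. A non-negatively graded right $R$-module $P$ is free if and only if it is projective, if and only if $\Tor_1^R(P,\K)=0$. In that case any homogeneous lift of a basis of $P/PR^+$ is a basis of $P$.

\subsection{Representations and enveloping algebras}\label{Envelopes}
A \defn{representation} of an algebra $B$ is a vector space $M$ with a structure of $\V$-algebra $B\ltimes M$ on $B\oplus M$ in which $B$ is a subalgebra, $M$ is an ideal, and every operation with two or more arguments in $M$ vanishes. Representations are the left modules over the \defn{enveloping algebra} $U(B)$. This is the part of $B+F(\K t)$ of degree one in $t$, with product $(pq)(t)=p(q(t))$. More generally, the part of $B+F(Z)$ of degree one in $Z$ is the free representation $U(B)\otimes Z$.

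A multilinear monomial in $t,x_1,\dots,x_k$ is a \defn{comb} if every operation in it has an argument that involves $t$. Let $S(k)$ be the quotient of $\Op(\{t,x_1,\dots,x_k\})$ by the span of the monomials that are not combs. The enveloping algebra of an abelian algebra $Z$ is then the connected graded algebra
\[
S(Z)=\bigoplus_{k\geq0}S(k)\otimes_{\Sigma_k}Z^{\otimes k}.
\]
It is spanned by words in the multiplication operators. For Lie algebras it is the symmetric algebra.

Choose a $\Sigma_k$-equivariant section of each projection onto $S(k)$. Evaluation in an algebra $B$ gives a linear map
\[
\theta_B\colon S(\bar B)\to U(B),
\]
which is natural in $B$ and is the identity when $B$ is abelian. Filter $U(B)$ by the number of arguments taken from $B$. A monomial that is not a comb drops in this filtration when it is evaluated. Hence $\theta_B$ is surjective, and it induces a surjective algebra morphism $S(\bar B)\to\gr U(B)$, which is bijective exactly when $\theta_B$ is.

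Finally, let $\partial S(Z)$ be the part of $S(Z\oplus\K s)$ of degree one in $s$. It is a right $S(Z)$-module, and the part of $S(Z\oplus N)$ of degree one in $N$ is naturally isomorphic to $\partial S(Z)\otimes N$. We shall work with two conditions on $\V$:
\begin{itemize}
\item[\PBW] $\theta_B$ is bijective for every algebra $B$;
\item[\FD] $\partial S(Z)$ is a free right $S(Z)$-module for every vector space $Z$.
\end{itemize}
The first is the Poincar\'e--Birkhoff--Witt property studied by Khoroshkin~\cite{Khoroshkin}. The name of the second stands for ``free derivative''.

\subsection{Amalgamation}
A \defn{span} consists of algebras $B$ and $C$ with a common subalgebra $A$. We write $B+_AC$ for its pushout in $\V$, and $B\oplus_AC$ for its pushout in vector spaces. The variety has the \defn{amalgamation property} if $B$ and $C$ embed in $B+_AC$ for every span. It has the \defn{strong amalgamation property} if, in addition, their images meet only in $A$. The latter means that $B\oplus_AC\to B+_AC$ is always injective.

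We say that $\V$ has \defn{extendable representations} if, whenever $A$ is a subalgebra of $B$, each representation $M$ of $A$ admits an $A$-linear embedding in a representation of $B$. Equivalently, $M\to U(B)\otimes_{U(A)}M$ is injective.

\begin{lemma}\label{AP to ER}
A variety with the amalgamation property has extendable representations.
\end{lemma}
\begin{proof}
Grade the pushout $B+_A(A\ltimes M)$ by placing $B$ in degree zero and $M$ in degree one. Its part of degree one is a representation of $B$. The map from $M$ to this part is $A$-linear, and it is injective by the amalgamation property.
\end{proof}

\section{Generic representations}\label{Generic}

The aim of this section is to deduce \PBW\ and \FD\ from extendability of representations. In both cases we construct a pair $A\subseteq B$ which is as free as the problem allows, and let $A$ act on a space of words. We then show that the two conditions, in return, control $U(B)$ as a $U(A)$-module for every pair.

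\begin{proposition}\label{ER to PBW}
A variety with extendable representations satisfies \PBW.
\end{proposition}
\begin{proof}
We first treat free algebras. Suppose that $\theta_{F(Z)}$ is not injective for some~$Z$. By polarisation, its kernel contains a non-zero element $u$ which is multilinear in variables $x_1,\dots,x_n$. The multilinear part of $S(\overline{F(Z)})$ is a direct sum indexed by the partitions $\pi$ of the set of variables, and the summand of $\pi$ is
\[
S(|\pi|)\otimes\bigotimes_{P\in\pi}\Op(P).
\]
Write $u=\sum u_\pi$ accordingly. Among the partitions with $u_\pi\neq0$, fix one with the largest number of blocks.

In the free algebra on $x_1,\dots,x_n$, consider the monomials that contain a repeated variable or variables from two different blocks of $\pi$. They span a multigraded ideal, with quotient
\[
B=\bigoplus_{P\in\pi}\ \bigoplus_{\emptyset\neq Q\subseteq P}\Op(Q).
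\]
The subspace $A=\bigoplus_{P\in\pi}\Op(P)$ is an abelian subalgebra of $B$. The projection to $S(\bar B)$ kills $u_{\pi'}$ unless $\pi'$ refines $\pi$. A proper refinement has more blocks, so that $u_{\pi'}=0$ for it. Thus the image of $u$ in $S(\bar B)$ is $u_\pi$, which is a non-zero element of $S(A)=U(A)$.

By naturality of $\theta$, the element $u_\pi$ maps to zero in $U(B)$. It therefore acts as zero on every representation of $B$. However, it does not act as zero on the representation $S(A)$ of $A$, since $u_\pi\cdot1=u_\pi$. This representation does not extend, a contradiction.

An arbitrary algebra is a reflexive coequaliser of free algebras. The forgetful functor to vector spaces, analytic functors and the functor $B\mapsto B+F(\K t)$ all preserve reflexive coequalisers. Hence so do the source and the target of $\theta$, and $\theta_B$ is bijective for every $B$.
\end{proof}

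Associative algebras satisfy \PBW, so a second condition is needed. We obtain it by exchanging the roles of a representation and of an element outside the subalgebra.

\begin{proposition}\label{ER to FD}
A variety with extendable representations satisfies \FD.
\end{proposition}
\begin{proof}
Let $Z$ be an abelian algebra and put $R=S(Z)$. Let $T$ be the part of $Z+F(\K s\oplus\K t)$ of degree one in both $s$ and $t$. It has two right $R$-module structures, given by substitution at $s$ and by substitution at $t$. The automorphism that exchanges $s$ and $t$ interchanges them.

Consider the free representation $Rs$ of $Z$ and the algebras
\[
A=Z\ltimes R^+s\ \subseteq\ B=Z\ltimes Rs.
\]
They are graded by the degree in $s$, which we indicate by a superscript. We have $U(A)^{(0)}=U(B)^{(0)}=R$ and $U(B)^{(1)}=T$. Right multiplication by $R$ in $U(B)$ is substitution at $t$.

By Proposition~\ref{ER to PBW}, the map $\theta_B$ restricts to a bijection
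\[
\partial S(Z)\otimes Rs\to T.
\]
For $\rho\in R$, the assignment $s\mapsto\rho s$ defines an endomorphism of $B$, and $\theta_B$ commutes with it. So $T$ is a free $R$-module for substitution at $s$. By symmetry, $T$ is also free for substitution at $t$. From now on we use this second structure.

The quotient of $B$ by $R^+s$ is the abelian algebra $Z\oplus\K s$. The quotient map induces an $R$-linear map $T\to\partial S(Z)$. By \PBW\ and naturality, it is surjective with kernel $\theta_B(\partial S(Z)\otimes R^+s)$. We thus have an exact sequence of right $R$-modules
\begin{equation}\label{ses}
0\to U(A)^{(1)}\to T\to\partial S(Z)\to0.
\end{equation}

Now extend the representation $U(A)\otimes_R\K$ of $A$. We find that $U(A)\otimes_R\K\to U(B)\otimes_R\K$ is injective. In degree one, this says that \eqref{ses} stays exact after tensoring with $\K$. Since $T$ is free, $\Tor_1^R(\partial S(Z),\K)=0$, so that $\partial S(Z)$ is free.
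\end{proof}

\begin{proposition}\label{Free envelopes}
Suppose that $\V$ satisfies \PBW\ and \FD. If $A$ is a subalgebra of $B$, then $U(B)$ is a free right $U(A)$-module with a basis that contains~$1$. In particular, $\V$ has extendable representations.
\end{proposition}
\begin{proof}
For a vector space $Z$, let $\partial^kS(Z)$ be the part of $S(Z\oplus\K s_1\oplus\dots\oplus\K s_k)$ of degree one in each $s_i$. We show by induction on $k$ that it is free over $S(Z)$. This is clear for $k=0$. For $k\geq1$, put $Z'=Z\oplus\K s_1\oplus\dots\oplus\K s_{k-1}$. By \FD, the module $\partial S(Z')$ is free over $S(Z')$, and we may choose a basis which is homogeneous in each of $s_1,\dots,s_{k-1}$. Taking the part of degree one in these variables expresses $\partial^kS(Z)$ as a direct sum of copies of modules $\partial^jS(Z)$ with $j<k$. This completes the induction.

Write $\bar B=\bar A\oplus M$. The part of $S(\bar B)$ of degree $k$ in $M$ is
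\[
(\partial^kS(\bar A)\otimes M^{\otimes k})_{\Sigma_k}.
\]
It is a direct summand of a free $S(\bar A)$-module, and it is graded, so it is free. For $k=0$ it is $S(\bar A)$ itself. Hence $S(\bar B)$ has a homogeneous basis over $S(\bar A)$ that contains $1$. By \PBW, the inclusion $S(\bar A)\to S(\bar B)$ is the map $\gr U(A)\to\gr U(B)$. The basis therefore lifts to a basis of $U(B)$ over $U(A)$.
\end{proof}

\section{From representations to amalgams}\label{Amalgams}

We now prove that \PBW\ and \FD\ imply strong amalgamation, and we assume both conditions throughout this section. The plan is to degenerate a span to a span of abelian algebras, where nothing can collapse. As in the usual homological proofs of Poincar\'e--Birkhoff--Witt theorems, the degeneration is faithful when a first homology group vanishes. We obtain this vanishing by singling out one variable, which reduces the problem to one about representations.

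\subsection{Resolving a span}\label{Resolution}
For an algebra $B$, let $B_\bullet$ be the standard simplicial resolution, with $B_n=F^{n+1}(B)$; see~\cite[Chapter~8]{Weibel}. The augmentation $B_\bullet\to B$ is a weak equivalence of simplicial vector spaces. Given a span, put
\[
D_\bullet=B_\bullet+_{A_\bullet}C_\bullet,\qquad\text{so that}\qquad D_n=F\bigl(F^nB\oplus_{F^nA}F^nC\bigr).
\]
Since colimits commute with colimits, $\pi_0(D_\bullet)=B+_AC$.

The space $F^{n+1}(B)$ is graded by the number of elements of $B$ that occur in a monomial, which we call the \defn{weight}. This induces a weight grading on $D_n$. All degeneracies and faces preserve the weight, except for the face that uses the evaluation $F(B)\to B$. That face does not increase the weight, and its weight-preserving part is the corresponding face for $\bar B$. So $D_\bullet$ is filtered by weight, and $\gr D_\bullet$ is the simplicial algebra $\bar D_\bullet$ attached to the span of abelian algebras $\bar A$, $\bar B$, $\bar C$.

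\begin{lemma}\label{Acyclic}
If $A$, $B$ and $C$ are abelian, then $\pi_i(D_\bullet)=0$ for all $i>0$.
\end{lemma}
\begin{proof}
Write $B=A\oplus M$ and $C=A\oplus N$. Here $D_\bullet$ is graded by weight, and its part of weight $\ell$ is an analytic functor of $(A,M,N)$, homogeneous of degree $\ell$. We argue by induction on $\ell$, for all spans of abelian algebras at once. By polarisation, we may assume that $A$, $M$ and $N$ are spanned by $\ell$ variables in total, and it suffices to treat the multilinear part.

If $M=0$, then $D_\bullet=C_\bullet$ and there is nothing to prove. Otherwise, let $m$ be one of the variables of $M$, and let $B'$ be the span of the other variables of $B$. Put
\[
D'_\bullet=B'_\bullet+_{A_\bullet}C_\bullet\qquad\text{and}\qquad D'=B'+_AC.
\]
A superscript $(1)$ now denotes the part of degree one in $m$. It is enough to show that $\pi_i(D_\bullet^{(1)})$ vanishes in weight $\ell$ for $i>0$.

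The algebras $B_n$ and $D_n$ are obtained from $B'_n$ and $D'_n$ by freely adjoining the same space, namely the part of $F^nB$ of positive degree in $m$. Therefore
\[
B_n^{(1)}=U(B'_n)\otimes(F^nB)^{(1)}\qquad\text{and}\qquad D_n^{(1)}=U(D'_n)\otimes(F^nB)^{(1)}.
\]
Thus $B_n^{(1)}$ is a free $U(B'_n)$-module, and the canonical simplicial map
\begin{equation}\label{tensor}
U(D'_\bullet)\otimes_{U(B'_\bullet)}B_\bullet^{(1)}\to D_\bullet^{(1)}
\end{equation}
is an isomorphism.

Next we compute the homotopy of the three factors. The augmentation $B_\bullet^{(1)}\to\K m$ is a weak equivalence. By \PBW, the functor $U$ is naturally isomorphic to an analytic functor of the underlying vector space. Analytic functors preserve weak equivalences, by the Eilenberg--Zilber and K\"unneth theorems and the exactness of coinvariants. So $U(B'_\bullet)\to U(B')$ is a weak equivalence. By the induction hypothesis, $D'_\bullet\to D'$ is a weak equivalence in weights below $\ell$. Hence so is $U(D'_\bullet)\to U(D')$.

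Consider the two-sided bar construction, the bisimplicial vector space
\[
(n,q)\mapsto U(D'_n)\otimes U(B'_n)^{\otimes q}\otimes B_n^{(1)}.
\]
For fixed $n$ it is a resolution of $D_n^{(1)}$, by \eqref{tensor} and the freeness of $B_n^{(1)}$. For fixed~$q$, its augmentation to $U(D')\otimes U(B')^{\otimes q}\otimes\K m$ is a weak equivalence in weight $\ell$. Indeed, the last factor lies in positive weights, so only weights below $\ell$ occur in the first. Computing the homology of the total complex in both ways, we obtain
\[
\pi_i(D_\bullet^{(1)})\cong\Tor_i^{U(B')}(U(D'),\K m)\qquad\text{in weight $\ell$.}
\]

The projection $C\to A$ is a morphism of abelian algebras, and it induces a retraction $D'\to B'$. So $B'$ is a subalgebra of $D'$. By Proposition~\ref{Free envelopes}, $U(D')$ is free over $U(B')$, and the right-hand side vanishes for $i>0$.
\end{proof}

We filter $B+_AC$ by the number of arguments taken from $B$ and $C$.

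\begin{theorem}\label{Normal form}
If $\V$ satisfies \PBW\ and \FD, then for every span the natural map
\[
\bar B+_{\bar A}\bar C\to\gr(B+_AC)
\]
is an isomorphism. In particular, $\V$ has the strong amalgamation property.
\end{theorem}
\begin{proof}
Let $D_\bullet^{\leq k}$ be the part of weight at most $k$, and let $\bar D_\bullet^k$ be the part of $\bar D_\bullet$ of weight $k$. By~\ref{Resolution} and Lemma~\ref{Acyclic}, we have exact sequences
\[
0=\pi_1(\bar D_\bullet^k)\to\pi_0(D_\bullet^{\leq k-1})\to\pi_0(D_\bullet^{\leq k})\to\pi_0(\bar D_\bullet^k)\to0.
\]
The spaces $\pi_0(D_\bullet^{\leq k})$ therefore embed in their colimit $B+_AC$, and their images form the filtration defined above. The associated graded space is $\pi_0(\bar D_\bullet)=\bar B+_{\bar A}\bar C$. Finally, $D_\bullet^{\leq1}$ is constant with value $B\oplus_AC$, so this space embeds in $B+_AC$.
\end{proof}

\begin{corollary}\label{Subamalgams}
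Suppose that $\V$ has the amalgamation property. Given a span, let $I\subseteq B$ and $J\subseteq C$ be subalgebras with $I\cap A=J\cap A=0$. Then the morphism $I+J\to B+_AC$ from their coproduct is injective.
\end{corollary}
\begin{proof}
By Lemma~\ref{AP to ER} and Section~\ref{Generic}, Theorem~\ref{Normal form} applies. It identifies the associated graded of our morphism with $\bar I+\bar J\to\bar B+_{\bar A}\bar C$. This map has a retraction, induced by linear projections $B\to I$ and $C\to J$ that kill $A$.
\end{proof}

\section{Identities}\label{Identities}

We now know that amalgamation is equivalent to the conjunction of \PBW\ and \FD. The goal of this section is to read these conditions off from the identities of $\V$, first through dimensions and then through Gr\"obner bases.

We let $x_1$ play the role of $t$ and $x_2$ that of $s$. A multilinear monomial in $x_1,\dots,x_n$ is \defn{special} if every operation in it involves both $x_1$ and $x_2$. In other words, it is a comb whose innermost operation has $x_1$ and $x_2$ among its arguments. For $n\geq2$, let $W(n)$ be the quotient of $\Op(n)$ by the span of the non-special monomials. This is the multilinear part of $\partial S(Z)/\partial S(Z)S(Z)^+$, where $Z$ is spanned by $x_3,\dots,x_n$. We consider the series
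\begin{gather*}
f(z)=\sum_{n\geq1}\dim\Op(n)\frac{z^n}{n!},\qquad
\sigma(z)=\sum_{k\geq0}\dim S(k)\frac{z^k}{k!},\\
w(z)=\sum_{n\geq2}\dim W(n)\frac{z^{n-2}}{(n-2)!}.
\end{gather*}
Inequalities between series are understood coefficientwise.

\begin{proposition}\label{Series}
In any variety we have $f'\leq\sigma(f)$ and $\sigma'\leq w\sigma$, and hence
\begin{equation}\label{ODE}
f'(z)\leq\exp\int_0^{f(z)}w(y)\,dy.
\end{equation}
The amalgamation property holds if and only if the first two inequalities are equalities, if and only if \eqref{ODE} is an equality.
\end{proposition}
\begin{proof}
The multilinear parts of the source and the target of the surjection $\theta_{F(Z)}$ are counted by $\sigma(f)$ and $f'$. This gives the first inequality. Equality means that $\theta$ is bijective for free algebras, which is equivalent to \PBW\ by the last paragraph of the proof of Proposition~\ref{ER to PBW}.

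Next, choose a natural linear section of the projection from $\partial S(Z)$ to its quotient $Q(Z)=\partial S(Z)/\partial S(Z)S(Z)^+$. It gives a surjection $Q(Z)\otimes S(Z)\to\partial S(Z)$, which is bijective exactly when $\partial S(Z)$ is free. The multilinear parts of the two sides are counted by $w\sigma$ and $\sigma'$. This gives the second inequality, with equality if and only if \FD\ holds.

Since $\sigma(0)=1$, it follows that $\sigma(z)\leq\exp\int_0^zw$, with equality if and only if $\sigma'=w\sigma$. The series $f=z+\cdots$ has non-negative coefficients, so substituting it preserves inequalities and their strictness. The rest follows from Lemma~\ref{AP to ER}, Section~\ref{Generic} and Theorem~\ref{Normal form}.
\end{proof}

For Lie algebras, $w=1$ and $f=-\log(1-z)$, so that $f'=e^f$. We thus recover Shirshov's theorem in characteristic zero.

\subsection{Gr\"obner bases}
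We use the theory of Gr\"obner bases for shuffle operads~\cite{DK,BD}. Fix generators for $\Op$, finitely many in each arity. Multilinear monomials are then \emph{shuffle trees}: at each vertex, the branches are arranged by their smallest leaves. Given an admissible ordering, the \emph{normal} monomials, those that are not the leading monomial of an identity, form a basis of $\Op(n)$. The leading monomials of the reduced Gr\"obner basis are the non-normal monomials all of whose proper divisors are normal. The condition of Dotsenko and Umirbaev~\cite{DU} reads:
\begin{itemize}
\item[\MM] every leading monomial of the reduced Gr\"obner basis is special.
\end{itemize}

Let the \defn{depth} of a leaf be the sum of the numbers $k-1$, taken over the vertices between that leaf and the root, where $k$ is the arity of the vertex. A \defn{depth ordering} compares the sequences of depths of the leaves $1,2,\dots,n$ lexicographically, larger depth giving the larger monomial, and breaks ties by a fixed admissible ordering. It is admissible, because depths add under grafting and shuffle compositions respect the order of smallest leaves.

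The sufficiency half of the next result is in the spirit of~\cite{Khoroshkin,DU}, where leading monomials of this shape are used to prove freeness theorems for enveloping algebras.

\begin{proposition}\label{Groebner}
If \MM\ holds for some admissible ordering, then $\V$ has the amalgamation property. Conversely, if $\V$ has the amalgamation property, then \MM\ holds for every depth ordering.
\end{proposition}
\begin{proof}
We cut a shuffle tree $T$ with at least two leaves into \emph{pieces}. The vertices between leaf $1$ and the root form a comb, to which \emph{side trees} are attached. One side tree contains leaf $2$; let $v$ be the vertex that carries it. The vertices of the comb from $v$ to the root form a special monomial $T^s$. The remaining vertices of the comb form a comb $T^l$, possibly without vertices. The pieces are $T^s$, $T^l$ and the side trees. Call $T$ \emph{locally normal} if all its pieces are normal. Normal monomials are locally normal.

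\emph{Step 1: a special divisor of $T$ lies within one piece.} Such a divisor runs along leftmost edges, so it lies in a side tree or on the path from leaf $1$ to the root. In the second case, suppose that it contains $v$. Its second smallest leaf is then the side tree that contains leaf $2$. So $v$ is its innermost vertex, and it lies in $T^s$. If it does not contain $v$, it lies in $T^s$ or in $T^l$.

\emph{Step 2: \MM\ holds if and only if all locally normal monomials are normal.} One direction follows from Step~1. For the other, a minimal non-normal monomial is not locally normal, so it coincides with one of its pieces. This piece can only be~$T^s$.

\emph{Step 3: suppose that \MM\ holds or that the ordering is a depth ordering. Then normal combs give a basis of $S(n-1)$, and normal special monomials give a basis of $W(n)$.} It suffices to show that the normal form of a non-comb contains no combs, and that the normal form of a non-special monomial contains no special monomials.

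For a depth ordering, a monomial with $n$ leaves is a comb if and only if leaf $1$ has the maximal depth $n-1$. It is special if and only if leaves $1$ and $2$ both do. So combs are larger than all other monomials, the same holds for special monomials, and the claim follows.

Now assume \MM. By Step~1, each reduction takes place within one piece. A non-comb has a side tree with at least two leaves. A reduction either keeps this subtree or replaces it by trees on the same leaves, so it produces only non-combs. A non-special comb has a subtree $T^l$ with at least two leaves, none of which is leaf~$2$. The same reasoning shows that a reduction produces only non-special monomials.

\emph{Step 4: counting.} Keep the assumption of Step~3. A comb with at least two leaves is determined by $T^s$, by $T^l$ and by the distribution of the leaves $3,4,\dots$ between them. So locally normal combs, counted by their leaves other than~$1$, have the exponential generating series $\tilde\sigma$ with $\tilde\sigma(0)=1$ and $\tilde\sigma'=w\sigma$. Attaching normal side trees, we see that the series of all locally normal monomials has derivative $\tilde\sigma(f)$. Consequently, all locally normal monomials are normal if and only if $\tilde\sigma=\sigma$ and $f'=\sigma(f)$. By Step~2 and Proposition~\ref{Series}, \MM\ is therefore equivalent to the amalgamation property. This proves both assertions.
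\end{proof}

\begin{corollary}\label{Examples}
The following varieties have the strong amalgamation property: pre-Lie algebras; Lie-admissible algebras; the algebras satisfying $xx^2+\alpha x^2x=0$, for any fixed $\alpha\neq1$; and the algebras satisfying an identity $x(x(\cdots(xx^2)))=0$.
\end{corollary}
\begin{proof}
Condition \MM\ is verified for each of them in~\cite{DU}.
\end{proof}

In the other direction, the criterion strongly restricts the identities that may occur. Let $\V'$ be the variety defined by the identities of $\V$ of degree less than $n$, and use primes for its invariants. The kernel $R(n)$ of $\Op'(n)\to\Op(n)$ is the $\Sigma_n$-module of \emph{new} identities of degree $n$.

\begin{proposition}\label{New identities}
Suppose that $\V$ has the amalgamation property, and put $d=\dim\Op(2)$. Then for every $n\geq2$, the map $R(n)\to W'(n)$ is injective, and $\dim\Op(n)\geq d^{n-1}(n-1)!$.
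\end{proposition}
\begin{proof}
Compare the coefficients of $z^{n-1}/(n-1)!$ in \eqref{ODE}. On the left we find $\dim\Op(n)$. On the right we find $\dim W(n)$ plus an expression in the numbers $\dim\Op(k)$ and $\dim W(k)$ with $k<n$, which are the same for $\V$ and $\V'$. Equality for $\V$ and the inequality for $\V'$ give
\[
\dim R(n)\leq\dim W'(n)-\dim W(n).
\]
The right-hand side is the dimension of the image of $R(n)$, which proves injectivity. For the second claim, $w(0)=d$ gives $f'\geq e^{df}$. By induction on the degree, $f$ dominates the solution $\sum_{n\geq1}d^{n-1}z^n/n$ of the corresponding differential equation.
\end{proof}

\begin{corollary}\label{Commutative}
Let $\V$ be a variety with one bilinear multiplication and with the amalgamation property. If $\V$ is commutative, then it is defined by commutativity and identities in a single variable. If $\V$ is anticommutative, then it is defined by anticommutativity and alternating multilinear identities.
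\end{corollary}
\begin{proof}
Let $n\geq3$. The innermost product of a special monomial is $x_1x_2$ or $x_2x_1$. So the transposition $(1\,2)$ acts on $W'(n)$ as $1$ in the commutative case, and as $-1$ in the anticommutative case. By Proposition~\ref{New identities}, it acts on $R(n)$ in the same way, and then so do all transpositions. Thus the new identities are symmetric or alternating, respectively. A symmetric multilinear identity is the linearisation of an identity in one variable. In degree two, the only possible further identity is $xy=0$, which is equivalent to $x^2=0$ or to $xy-yx=0$, respectively.
\end{proof}

\begin{corollary}\label{Classical}
Among all varieties of alternative, Jordan or binary Lie algebras (the last class contains the Malcev algebras), the variety of all Lie algebras is the only non-abelian one with the amalgamation property.
\end{corollary}
\begin{proof}
Let $\V$ be non-abelian with the amalgamation property, so that $d\in\{1,2\}$. We use Proposition~\ref{New identities} and the proof of Corollary~\ref{Commutative}.

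Alternative algebras have $\dim\Op(3)\leq7$, which excludes $d=2$. If they are commutative, they are associative; if they are anticommutative, then $x(yz)$ is alternating. In both cases $\dim\Op(3)\leq1$, which excludes $d=1$.

Suppose that $\V$ consists of Jordan algebras. The linearised Jordan identity is not symmetric, so $\V$ has a new identity of degree three, and this must be $x^3=0$. The multiplication operators then satisfy $L_{xy}=-L_xL_y-L_yL_x$, whence $0=L_{x^3}=4L_x^3$. So $\Op(4)$ is spanned by six combs whose sum is zero, contradicting $\dim\Op(4)\geq6$.

Binary Lie algebras satisfy $((xy)x)y=((xy)y)x$. This identity is non-trivial for anticommutative algebras, and its linearisation is not alternating. So again there is a new identity of degree three, which must be the Jacobi identity. The bound $\dim\Op(n)\geq(n-1)!$ now shows that $\V$ contains all Lie algebras.
\end{proof}

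\section{What about the Nielsen--Schreier property?}\label{Schreier}

All varieties in Corollary~\ref{Examples} are Nielsen--Schreier~\cite{DU}, as are the varieties of Lie algebras and of all algebras. One may wonder whether amalgamation forces this. We show that it does not, already for a single bilinear multiplication. Put
\[
q(x,y)=x\Bigl(\bigl((yx)x-(xx)y\bigr)x\Bigr)+\Bigl(x\bigl((xy)x-(xx)y\bigr)\Bigr)x.
\]

\begin{proposition}\label{Example}
The variety defined by the identity $x\cdot q(x,y)=0$ has the strong amalgamation property, but it is not Nielsen--Schreier.
\end{proposition}
\begin{proof}
Consider the monomials
\begin{align*}
\tau_1(a_1,\dots,a_6)&=a_6(a_5(((a_1a_2)a_3)a_4)),\\
\tau_2(a_1,\dots,a_6)&=a_6((a_4((a_1a_2)a_3))a_5).
\end{align*}
Linearising $x\cdot q(x,y)$, we see that the multilinear identities of degree six are the elements
\[
r_c=\sum_{g\in\Sigma_6}\bigl((c_{g1}-c_{g3})\,\tau_1+(c_{g2}-c_{g3})\,\tau_2\bigr)(x_{g1},\dots,x_{g6}),\qquad c\in\K^6,
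\]
and that they define the variety. Note that $r_c=0$ when $c$ is constant.

As generators of the shuffle operad we take $u(a_1,a_2)=a_1a_2$ and $v(a_1,a_2)=a_2a_1$. The \emph{word} of a comb lists its vertices from leaf $1$ to the root. We use a depth ordering whose ties are broken by the path-lexicographic ordering~\cite[Section~5.4]{BD} in which paths are compared by length and then letter by letter starting from the leaf, with $u>v$.

Let $c$ be non-constant. The special monomials in $r_c$ are those with $\{g1,g2\}=\{1,2\}$, and they are larger than all others. Their sequences of depths correspond bijectively to the tuples $(g3,\dots,g6)$. For each tuple there are four monomials:
\[
\begin{array}{c|cccc}
\text{word}&uuuvv&uuvuv&vuuvv&vuvuv\\ \hline
\text{coefficient}&c_1-c_{g3}&c_2-c_{g3}&c_2-c_{g3}&c_1-c_{g3}
\end{array}
\]
The first two are larger than the last two, and if their coefficients vanish then all four coefficients do. As $c$ is not constant, this does not happen for every tuple. So the leading monomial of $r_c$ is special, and its word is $uuuvv$ or $uuvuv$.

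No proper non-empty suffix of one of these two words is a prefix of one of them. Two occurrences of leading monomials that share a vertex of a shuffle tree lie on a common path of leftmost edges, so they must coincide. There are thus no S-polynomials, and an echelon basis of the space of all $r_c$ is a Gr\"obner basis. Condition \MM\ holds, and Proposition~\ref{Groebner} with Theorem~\ref{Normal form} gives strong amalgamation.

Now let $H$ be the subalgebra generated by $x$ and $q=q(x,y)$ in the free algebra on $x$ and $y$. The variety has no identities of degree less than six, so $q\neq0$. Comparing degrees in $x$ and $y$ shows that $x$ and $q$ form a basis of $H/H^2$. If $H$ were free, it would therefore have rank two, and $H^2/H^3$ would have dimension four. But this space is spanned by $xx$, $xq$, $qx$ and $qq$, and $xq=0$.
\end{proof}

This answers the question from~\cite{DGM} recalled in the Introduction.

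\begin{corollary}\label{Flat}
In a variety with the amalgamation property, the comparison map $B\flat X+B\flat Y\to B\flat(X+Y)$ is injective for all algebras $B$, $X$ and $Y$. Hence injectivity of these maps does not imply the Nielsen--Schreier property.
\end{corollary}
\begin{proof}
We have $B+X+Y=(B+X)+_B(B+Y)$, and the subalgebras $B\flat X$ and $B\flat Y$ meet $B$ trivially. Apply Corollary~\ref{Subamalgams}, and then Proposition~\ref{Example}.
\end{proof}

\begin{remark}
Dotsenko and Zhakhayev~\cite{DZ} found a Nielsen--Schreier variety without the Poincar\'e--Birkhoff--Witt property. By Lemma~\ref{AP to ER} and Proposition~\ref{ER to PBW}, it lacks the amalgamation property. So neither of the two properties implies the other.
\end{remark}

\section{Conclusion and final remarks}\label{Conclusion}

Putting the pieces together, we obtain our main result.

\begin{theorem}\label{Main}
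Let $\V$ be a non-trivial variety of algebras over a field of characteristic zero, whose operations are multilinear of arity at least two, with finitely many of each arity. The following conditions are equivalent:
\begin{enumerate}
\item $\V$ has the amalgamation property;
\item $\V$ has the strong amalgamation property;
\item $\V$ has extendable representations;
\item whenever $A$ is a subalgebra of $B$, the enveloping algebra $U(B)$ is a free right $U(A)$-module with a basis that contains $1$;
\item $\V$ satisfies \PBW\ and \FD;
\item $f'(z)=\exp\int_0^{f(z)}w(y)\,dy$;
\item condition \MM\ holds for some admissible ordering;
\item condition \MM\ holds for every depth ordering.
\end{enumerate}
\end{theorem}
\begin{proof}
Lemma~\ref{AP to ER} gives (i)$\Rightarrow$(iii), Propositions~\ref{ER to PBW} and~\ref{ER to FD} give (iii)$\Rightarrow$(v), and Theorem~\ref{Normal form} gives (v)$\Rightarrow$(ii), which implies (i). Proposition~\ref{Free envelopes} gives (v)$\Rightarrow$(iv)$\Rightarrow$(iii). The remaining equivalences are Propositions~\ref{Series} and~\ref{Groebner}.
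\end{proof}

It is instructive to compare this with~\cite{GTVV}. There, representability of representations leaves Lie algebras as the only non-abelian variety with one multiplication in characteristic zero. Extendability of representations is satisfied by infinitely many varieties. In both cases, a condition on abelian actions alone is equivalent to its non-abelian counterpart. We end with three questions.

\subsection{First question}
Characteristic zero is used for polarisation and for the exactness of coinvariants. Over an infinite field of prime characteristic, does extendability of representations still imply amalgamation?

\subsection{Second question}
The identity in Proposition~\ref{Example} has degree six, a value dictated by our wish to avoid S-polynomials. What is the smallest possible degree? In particular, if a variety with one multiplication is defined by identities of degree three and has the amalgamation property, must it be Nielsen--Schreier?

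\subsection{Third question}
By Corollary~\ref{Commutative}, only identities in one variable matter for commutative algebras. Conditions (vi)--(viii) involve all degrees, so they do not by themselves give a finite test. Is there an explicit description of the polynomials $p(x)$ for which the commutative algebras satisfying $p(x)=0$ have the amalgamation property?

\begin{thebibliography}{99}

\bibitem{BJK} F.~Borceux, G.~Janelidze and G.~M.~Kelly, \emph{On the representability of actions in a semi-abelian category}, Theory Appl. Categ. \textbf{14} (2005), 244--286.

\bibitem{BD} M.~R.~Bremner and V.~Dotsenko, \emph{Algebraic operads: an algorithmic companion}, CRC Press, 2016.

\bibitem{Cohn} P.~M.~Cohn, \emph{On the free product of associative rings}, Math. Z. \textbf{71} (1959), 380--398.

\bibitem{dEMRS} C.~d'Elb\'ee, I.~M\"uller, N.~Ramsey and D.~Siniora, \emph{Shirshov's amalgamated free product and generic nilpotent groups}, arXiv:2609.05789.

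\bibitem{Dididze} Ts.~E.~Dididze, \emph{Non-associative free sums of algebras with an amalgamated subalgebra} (Russian), Mat. Sb. \textbf{43} (1957).

\bibitem{DGM} V.~Dotsenko and X.~Garc\'ia-Mart\'inez, \emph{A characterisation of Lie algebras using ideals and subalgebras}, arXiv:2210.14550.

\bibitem{DK} V.~Dotsenko and A.~Khoroshkin, \emph{Gr\"obner bases for operads}, Duke Math. J. \textbf{153} (2010), 363--396.

\bibitem{DU} V.~Dotsenko and U.~Umirbaev, \emph{An effective criterion for Nielsen--Schreier varieties}, arXiv:2205.05364.

\bibitem{DZ} V.~Dotsenko and B.~Zhakhayev, \emph{A Nielsen--Schreier variety of algebras without the PBW property}, arXiv:2606.00833.

\bibitem{GTVV} X.~Garc\'ia-Mart\'inez, M.~Tsishyn, T.~Van der Linden and C.~Vienne, \emph{Algebras with representable representations}, Proc. Edinb. Math. Soc. \textbf{64} (2021), 555--573.

\bibitem{Khoroshkin} A.~Khoroshkin, \emph{PBW property for associative universal enveloping algebras over an operad}, Int. Math. Res. Not. IMRN (2022).

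\bibitem{KMPT} E.~W.~Kiss, L.~M\'arki, P.~Pr\"ohle and W.~Tholen, \emph{Categorical algebraic properties. A compendium on amalgamation, congruence extension, epimorphisms, residual smallness, and injectivity}, Studia Sci. Math. Hungar. \textbf{18} (1983), 79--141.

\bibitem{Macdonald} I.~G.~Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford Univ. Press, 1995.

\bibitem{Metcalfe} G.~Metcalfe, \emph{Interpolation and amalgamation}, arXiv:2512.00924.

\bibitem{Schreier} O.~Schreier, \emph{Die Untergruppen der freien Gruppen}, Abh. Math. Sem. Univ. Hamburg \textbf{5} (1927), 161--183.

\bibitem{Shirshov} A.~I.~Shirshov, \emph{On a hypothesis in the theory of Lie algebras} (Russian), Sibirsk. Mat. Zh. \textbf{3} (1962), 297--301.

\bibitem{Umirbaev} U.~U.~Umirbaev, \emph{On Schreier varieties of algebras} (Russian), Algebra i Logika \textbf{33} (1994), 317--340.

\bibitem{Weibel} C.~A.~Weibel, \emph{An introduction to homological algebra}, Cambridge Univ. Press, 1994.

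\end{thebibliography}

\end{document}
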